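\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A threshold for the contact invariant]{Surgery on fibered knots and a threshold\\ for the contact invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Surgery with slope $p/q$ on a fibered knot $K$ of genus $g\ge1$ produces a rational open book, and hence a contact structure $\xi_{p/q}$. We show that the Heegaard Floer contact invariant of $\xi_{p/q}$ is non-zero if and only if $q/p<\theta(K)$, where $\theta(K)$ is a rational number with denominator at most $2g-1$. Every such rational number occurs. This sharpens theorems of Hedden--Plamenevskaya and Conway. A similar result holds for all null-homologous transverse knots, while the corresponding statement for tightness is false.
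\end{abstract}
\maketitle

\section{Introduction}

A contact structure on a $3$-manifold can often be carried through a Dehn surgery, and one would like to know which of its properties survive. Legendrian surgery is well behaved in this respect. Surgeries in the positive direction add twisting to the contact planes, and their effect depends delicately on the slope.

Fibered knots give a setting in which all slopes can be compared. Let $K$ be the binding of an open book for a closed oriented $3$-manifold $Y$, and let $\xi$ be the supported contact structure. For coprime integers $p>0$ and $q$, the core $K_{p/q}$ of the surgery torus is the binding of a rational open book for $Y_{p/q}$. By Baker--Etnyre--Van Horn-Morris \cite{BEV}, this supports a unique contact structure $\xi_{p/q}$, with $\xi_{1/0}=\xi$. We study its Ozsv\'ath--Szab\'o invariant $c(\xi_{p/q})\in\HF(-Y_{p/q})$, whose non-vanishing implies tightness \cite{OS}. All Floer groups have coefficients in $\FF=\Z/2\Z$.

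Hedden and Plamenevskaya \cite{HP} proved that if the fiber has genus $g$ and $c(\xi)\ne0$, then $c(\xi_{p/q})\neq0$ for $p/q\ge2g$. Conway \cite{C1} enlarged the range to $p/q>2g-1$. Our first theorem treats every slope, with no hypothesis on $\xi$.

\begin{theorem}\label{main}
Let $K\subset Y$ be a fibered knot whose fiber has genus $g\geq1$. There is a rational number $\theta(K)$, with denominator at most $2g-1$, such that
$$c(\xi_{p/q})\neq0\quad\Longleftrightarrow\quad q/p<\theta(K).$$
\end{theorem}

If $c(\xi)\ne0$ then $\theta(K)>0$, so $\theta(K)\ge 1/(2g-1)$, and we recover Conway's range. The same reasoning now applies at any slope: non-vanishing at $q/p$ persists up to the next fraction with denominator at most $2g-1$. For example, if $c(\xi_n)\ne0$ for an integer $1\le n\le 2g$, then $c(\xi_r)\ne0$ for all $r>n-1/\lfloor 2g/n\rfloor$. Remark \ref{formula} expresses $\theta(K)$ in terms of maps between knot Floer homology groups.

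Our second theorem shows that there is no further restriction on $\theta(K)$.

\begin{theorem}\label{realize}
Let $g\ge1$, and let $\theta$ be a rational number with denominator at most $2g-1$. There is a fibered knot $K$ of genus $g$ in a rational homology sphere with $\theta(K)=\theta$. For this knot, $\xi_{p/q}$ is overtwisted whenever $q/p>\theta$.
\end{theorem}

Together, the two theorems determine exactly which sets of slopes occur as the non-vanishing set of a fibered knot of genus $g$.

Much of the argument does not use the fibration. For $p/q>0$, the structure $\xi_{p/q}$ results from inadmissible transverse surgery on $K$ \cite{C1}. This operation is defined for every transverse knot, and we keep the same notation for it.

\begin{theorem}\label{transverse}
Let $K$ be a transverse knot in a closed contact manifold $(Y,\xi)$, with a Seifert surface $F$ of genus $g$. There is $\theta\in[0,\infty]$ such that, for $p,q>0$, the invariant $c(\xi_{p/q})$ is non-zero if $q/p<\theta$ and zero if $q/p>\theta$. If $0<\theta<\infty$, then $\theta$ is rational with denominator at most $\frac12(2g-1+|sl_F(K)|)$.
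\end{theorem}

In particular, we can remove the fibering hypothesis from the non-vanishing theorems of \cite{HP,C1}.

\begin{cor}\label{sharp}
Suppose in addition that $g\ge1$, $sl_F(K)=2g-1$ and $c(\xi)\ne0$. Then $c(\xi_{p/q})\ne0$ for all $p/q>2g-1$.
\end{cor}

The earlier work closest to Theorem \ref{main} is a second paper of Conway \cite{C2}. Using Baldwin's capping off theorem \cite{Ba}, he showed that non-vanishing of the invariant $c^+$ passes from any value of $q/p$ to all smaller ones. He also related the value at which it changes to invariants of the mirror knot. Thus the idea of a threshold is his. What is new here is that the threshold is rational, that the genus bounds its denominator, and that nothing else constrains it.

For knots in the standard $3$-sphere, the positive slopes with non-zero invariant were determined by Mark and Tosun \cite{MT}, following Lisca--Stipsicz \cite{LS} and Golla \cite{Go}. There the critical slope is an integer. Mark and Tosun also locate the invariant in the surgery mapping cone. Min and Varvarezos \cite{MV} treated knots in L-spaces, apart from a unit interval of slopes. In a general $3$-manifold, Corollary \ref{sharp} was proved in \cite{C1} for knots having a Legendrian approximation with $tb=2g-1$.

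Conway's theorem also holds with tightness in place of non-vanishing \cite{C1}, so one might hope for the same of Theorem \ref{main}. This fails.

\begin{prop}\label{tight}
Let $K\subset S^3$ be the $(2,1)$-cable of the left-handed trefoil. Then $\xi_{1/0}$ is overtwisted, but $\xi_{p/q}$ is tight whenever $p-2q\ge2$. In particular, the values of $q/p$ giving tight contact structures do not form an interval.
\end{prop}

Baldwin and Etnyre \cite{BE} found such behavior for a component of a disconnected binding. We do not determine the set of tight slopes in general.

The proof of Theorem \ref{main} takes place in the sutured Floer homology of the knot complement. We show that the contact invariant vanishes when, algebraically, the neighborhood of the knot can be thickened past the surgery slope. A bypass exact triangle gives the obstruction to thickening one step further. The adjunction inequality kills this obstruction unless the denominator is small. The use of graded bypass maps on a knot complement goes back to Golla \cite{Go} and Etnyre--Vela-Vick--Zarev \cite{EVZ}, and was developed extensively by Li and Ye \cite{LY}. The form of the answer was suggested by the immersed curves of Hanselman--Rasmussen--Watson \cite{HRW}, which the proofs do not use.

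\bigskip
\noindent{\bf Outline:} Section \ref{sec:prelim} sets up the surgeries, the gluing maps and their gradings. In Section \ref{sec:threshold} we prove Theorems \ref{main} and \ref{transverse} and Corollary \ref{sharp}. Section \ref{sec:examples} contains the constructions behind Theorem \ref{realize} and Proposition \ref{tight}.

\section{Transverse surgery and sutured Floer homology}\label{sec:prelim}

Let $K\subset(Y,\xi)$ be a positively transverse knot with a Seifert surface $F$ of genus $g$. Put
$$N=2g-1,\qquad \sigma=sl_F(K).$$
Let $M$ be the complement of a standard neighborhood of $K$, and identify $T=\partial M$ with $H_1(T;\R)/H_1(T;\Z)$. Let $\mu$ be the meridian and $\lambda=\partial F$, and normalize $\det(\mu,\lambda)=1$. For $v=p\mu+q\lambda$ we write $p(v)=p$ and $t(v)=q/p$.

\subsection{The family of surgeries}
A path $w(s)$ in $H_1(T;\R)$ with $\det(w,w')>0$ defines a contact form
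\begin{equation}\label{model}
\alpha=\det(w(s),\,\cdot\,)
\end{equation}
on $T\times I$, where $s$ increases in the direction pointing out of $M$. The characteristic foliation of $T\times\{s\}$ is directed by $w(s)$. Near $\partial M$ the structure $\xi$ has this form, with $p(w)>0$. Let $t_0<0$ be the value of $t(w)$ on $\partial M$.

Let $\cP$ be the set of primitive classes $v$ with $p(v)>0$ and $t(v)>t_0$, ordered by $t$. For $v\in\cP$, enlarge $M$ by continuing the path $w$ until it first points along $v$. Collapsing the leaves on the new boundary, which is a contact cut \cite{Le}, gives a closed contact manifold $(Y_v,\xi_v)$. We have $\xi_\mu=\xi$. For $q>0$ the operation is inadmissible transverse $p/q$-surgery, and for $q<0$ it is admissible transverse surgery \cite{BE,C1}.

Suppose now that $K$ is fibered, with fibration $\vartheta\colon M\to\R/\Z$ linear near $\partial M$. Call a contact form $\alpha$ on $M$ \emph{adapted} if $d\alpha$ is positive on the fibers and $\alpha$ has the form \eqref{model} near $\partial M$, with $p(w)>0$. The construction above applies to any adapted form, whatever the sign of $t_0$. The next lemma is essentially contained in \cite{BEV,C1}.

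\begin{lemma}\label{adapted}
For any adapted form and any $v=p\mu+q\lambda\in\cP$, the structure $\xi_v$ is the structure $\xi_{p/q}$ supported by the rational open book. There are adapted forms with $t_0$ arbitrarily negative.
\end{lemma}

\begin{proof}
For the form \eqref{model} with $p(w)>0$, the contact condition says that $t(w(s))$ has positive derivative. Positivity of $d\alpha$ on the fibers says that $p(w(s))$ has positive derivative. We can continue $w$ keeping both conditions. After the cut, $d\alpha$ is positive on the pages, and the core is positively transverse because $\alpha(\lambda)>0$. So $\xi_v$ is supported by the rational open book.

The Thurston--Winkelnkemper construction gives an adapted form. Adding a large multiple of $d\vartheta$ makes $t_0$ as negative as we wish.
\end{proof}

\subsection{Gluing maps and the Alexander grading}
For each primitive $v\in H_1(T;\Z)$, fix a pair of sutures $\Gamma_v=\Gamma_{-v}$ parallel to $v$, and set
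$$V_v=V_{-v}=SFH(-M,-\Gamma_v).$$
When $p(v)\neq0$, this is the knot Floer homology of the core of the surgery torus in $-Y_v$. For $v\in\cP$, enlarge $M$ as above, but instead of cutting, perturb the boundary to be convex with dividing set $\Gamma_v$. Let $e_v\in V_v$ be the resulting contact class \cite{HKM2}.

Let $u,v$ be primitive with $\det(u,v)>0$. Consider the layer \eqref{model} in which $w$ turns from $u$ to $v$ through an angle less than $\pi$, with its boundary perturbed to have dividing sets $\Gamma_u$ and $\Gamma_v$. It is tight and minimally twisting. Its relative Euler class is dual to $v-u$, up to a universal sign, and determines it up to isotopy rel boundary \cite{Ho}. Let
$$R_{u,v}\colon V_u\to V_v$$
be its Honda--Kazez--Mati\'c gluing map \cite{HKM3,JZ}. The signs of the subscripts matter: if $\det(u,v)=1$, then $R_{u,v}$ and $R_{-u,-v}$ come from the two different basic slices.

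We use the following known properties.

\medskip
\noindent{\bf (G1)} If $\det(u,v)$, $\det(v,w)$ and $\det(u,w)$ are positive, then $R_{v,w}R_{u,v}=R_{u,w}$. If $u<v$ in $\cP$, then $R_{u,v}(e_u)=e_v$.

\smallskip
\noindent{\bf (G2)} If $\det(u,v)=1$, there is an exact triangle
$$V_u\xrightarrow{\ R_{u,\,u+v}\ }V_{u+v}\xrightarrow{\ R_{-u-v,\,-v}\ }V_v\xrightarrow{\ R_{v,\,-u}\ }V_u .$$

\smallskip
\noindent{\bf (G3)} There are gradings $V_v=\bigoplus_{i\in\Z}V_v(i)$ for which $R_{u,v}$ has degree $p(v)-p(u)$ and $e_v\in V_v(\sigma+p(v))$.

\smallskip
\noindent{\bf (G4)} $V_v(i)=0$ if $|i|>N+|p(v)|$.
\medskip

Property (G1) is the functoriality of gluing maps \cite{HKM3}. Property (G2) is Honda's bypass exact triangle; see \cite{EVZ}, and \cite{LeS} for the identification of the maps. The signs in it are forced, since two consecutive bypasses in a triangle have overtwisted union.

The grading is given by evaluating on $F$ the first Chern class of a relative $\mathrm{Spin}^c$ structure, trivialized on $T$ by the direction of the sutures. Up to sign, it is twice the symmetrized Alexander grading. We choose the sign so that the contact class of the complement of a Legendrian representative $L$ of $K$ has degree $-rot_F(L)$. A gluing map shifts the grading by the relative Euler class of the layer \cite{J2}. For $u=n\mu-\lambda$ with $n\gg0$, the class $e_u$ belongs to the Legendrian approximation of $K$ with $tb=-n$ and $rot=-n-\sigma$. This fixes both the sign and the constant in (G3).

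Finally, (G4) is the adjunction inequality \cite{J1} for $F$, whose boundary meets $\Gamma_v$ in $2|p(v)|$ points. The case $v=\lambda$ also follows from the other cases, by applying (G2) to $\pm(\mu,\lambda)$.

\subsection{Stabilizations and the contact invariant}\label{stab}
Fix $v\in\cP$, and choose $u\in\cP$ with $\det(u,v)=1$. Adding multiples of $v$ to $u$ makes $t(u)$ increase to $t(v)$, so such $u$ exist. Put $u_n=u+nv$ and $W_n=V_{u_n}$ for $n\in\Z$, and define $s_\pm\colon W_n\to W_{n+1}$ by
$$s_-=R_{u_n,\,u_{n+1}},\qquad s_+=R_{-u_n,\,-u_{n+1}}.$$
These maps have degrees $p(v)$ and $-p(v)$, respectively. They commute, because the basic slices can be shuffled \cite{Ho}.

In $Y_v$, the convex torus with dividing set $\Gamma_u$ bounds a standard neighborhood of a Legendrian knot $L$. The classes $s_+^ks_-^l(e_u)$ are the contact classes of the complements of the stabilizations of $L$.

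\begin{prop}\label{torsion}
We have $c(\xi_v)=0$ if and only if $s_+^ks_-^l(e_u)=0$ for some $k,l\ge0$.
\end{prop}

For null-homologous $L$ this follows from \cite{LOSS,EVZ}. Our $L$ is only rationally null-homologous, so we give a proof.

\begin{proof}
If a contact submanifold has vanishing contact class, then so does the ambient manifold \cite{HKM2}. This proves the ``if'' direction.

Suppose that $c(\xi_v)=0$, and put $d=\dim\HF(-Y_v)$. Let $\ell$ be a Legendrian ruling curve in the class $v$ on an interior copy of the convex boundary of the complement of $L$. It is a meridian of $L$, and a standard unknot with $tb=-1$ in $Y_v$. Frame $\ell$ by the torus. Let $W_n^0$ and $W_n'$ be defined like $W_n$, after $0$-surgery and $(-1)$-surgery on $\ell$, respectively. There is a surgery exact triangle (see \cite{GW})
$$W_n'\longrightarrow W_n\xrightarrow{\ G_n\ }W_n^0\xrightarrow{\ J_n\ }W_n'.$$
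Its maps are $2$-handle maps, so they commute with $s_\pm$ \cite{J2}. We make three observations.

(i) The $(-1)$-surgery returns $M$, with its boundary changed by a Dehn twist along $v$. Thus $W'_n$ is identified with $W_{n+\epsilon}$ for a fixed $\epsilon=\pm1$, compatibly with $s_\pm$.

(ii) The $0$-surgery gives $Y_v\#(S^1\times D^2)$, where the solid torus has meridian $v$ and the sutures are longitudinal. The unique tight structure on this solid torus, minus a Darboux ball, is a contact $1$-handle attachment. It therefore induces an isomorphism $\HF(-Y_v)\to W_n^0$ \cite{JZ}. Attaching either basic slice to the tight solid torus gives the tight solid torus again. So under these isomorphisms $s_+$ and $s_-$ are both the identity.

(iii) We have $G_0(e_u)=0$. Indeed, $G_0(e_u)$ is the contact class of the structure $\zeta$ obtained by contact $(+1)$-surgery on $\ell$ \cite{HKM2,J2}. It vanishes if $\zeta$ is overtwisted. Otherwise $\zeta$ is the connected sum of some $(Y_v,\xi')$ with the tight solid torus, and its class corresponds to $c(\xi')$. Regluing the neighborhood of $L$ shows that $\xi'\#\xi_{std}$ and $\xi_v\#\xi_{std}$ are contactomorphic structures on $Y_v\#(S^1\times S^2)$. Since $c(\xi_{std})\neq0$ and $c(\xi_v)=0$, we get $c(\xi')=0$.

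By (i), (ii) and exactness,
\begin{equation}\label{growth}
\dim W_n\le \dim W_0+nd\qquad(n\ge0).
\end{equation}
By (ii), $J_k=s_+^kJ_0=s_-^kJ_0$. The space $W_0'$ is finite-dimensional and $p(v)\ne0$, so for large $k$ its images under $s_+^k$ and $s_-^k$ lie in disjoint sets of degrees. For such $k$ we have $J_k=0$, and $G_k$ is onto.

Choose homogeneous $x_1,\dots,x_d\in W_k$ which $G_k$ sends to a basis, and put $x_0=s_-^k(e_u)$. Consider the $(d+1)(n+1)$ homogeneous elements
$$s_+^is_-^{n-i}(x_j)\in W_{k+n},\qquad 0\le i\le n,\quad 0\le j\le d.$$
By \eqref{growth}, for large $n$ they satisfy a non-trivial homogeneous linear relation. For fixed $j$ their degrees are distinct, so the relation has at most one term for each $j$. Applying $G_{k+n}$ and using (ii) and (iii), we see that it has no term with $j\ge1$. Hence $s_+^is_-^{n-i}(x_0)=0$ for some $i$.
\end{proof}

\section{The contact invariant as a function of the slope}\label{sec:threshold}

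We proceed in three steps. First we define a real number $\theta$ by means of gluing maps, and show that it separates vanishing from non-vanishing. Next we show that it is rational with small denominator. Finally, when $\sigma=N$, we decide what happens at $\theta$ itself.

\subsection{The threshold}
For $u,v\in\cP$ define
$$R_{-v,u}=R_{-\lambda,u}\,R_{-v,-\lambda}\colon V_v\to V_u .$$
By (G1), this agrees with the earlier definition when $u<v$. It has degree $p(u)+p(v)$. For $u<u'$ and $v<v'$ in $\cP$, (G1) gives
\begin{equation}\label{comp}
R_{u,u'}R_{-v,u}=R_{-v,u'},\qquad R_{-v',u}R_{-v,-v'}=R_{-v,u}.
\end{equation}

\begin{defn}
Let $\cW$ be the set of $v\in\cP$ such that $e_u\in\im R_{-v,u}$ for some $u<v$ in $\cP$. Put
$$\theta=\inf\{t(v): v\in\cW\}\in[t_0,\infty].$$
\end{defn}

By \eqref{comp}, if $v\in\cW$ and $v<v'$, then $v'\in\cW$. Thus $\cW$ contains every $v\in\cP$ with $t(v)>\theta$.

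\begin{prop}\label{threshold}
Let $v\in\cP$. If $t(v)>\theta$ then $c(\xi_v)=0$, and if $t(v)<\theta$ then $c(\xi_v)\ne0$.
\end{prop}

\begin{proof}
Use the notation of Subsection \ref{stab}, and put $\iota_n=R_{-v,u_n}$ and $\pi_n=R_{u_n,v}$. Applying (G2) to $(-u_n,-v)$ gives the exact triangle
\begin{equation}\label{triangle}
W_n\xrightarrow{\ s_+\ }W_{n+1}\xrightarrow{\ \pi_{n+1}\ }V_v\xrightarrow{\ \iota_n\ }W_n .
\end{equation}
By (G1), we have $s_-\iota_n=\iota_{n+1}$ and $\pi_{n+1}s_-=\pi_n$.

Suppose that $t(v)>\theta$, so that $v\in\cW$. By \eqref{comp}, we may increase the class $u$ in the definition of $\cW$ and assume that $\det(u,v)=1$. Then $e_u\in\im\iota_0$, so $s_+(e_u)=0$. Proposition \ref{torsion} gives $c(\xi_v)=0$.

For the second assertion we need the following.

\medskip
\noindent{\bf Claim:} If $x\in W_n$ and $s_+^kx=0$, then $x=s_-y$ for some $y\in W_{n-1}$ with $s_+^ky=0$.
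\medskip

We use induction on $k$, the case $k=0$ being trivial. By the inductive hypothesis, $s_+x=s_-x'$ for some $x'\in W_n$ with $s_+^{k-1}x'=0$. Then
$$\pi_nx'=\pi_{n+1}s_-x'=\pi_{n+1}s_+x=0,$$
so \eqref{triangle} gives $x'=s_+y'$ with $y'\in W_{n-1}$. Now $s_+(x-s_-y')=0$, so $x-s_-y'=\iota_nz=s_-\iota_{n-1}z$ for some $z\in V_v$. The element $y=y'+\iota_{n-1}z$ satisfies $s_-y=x$ and $s_+y=x'$. This proves the claim.

Suppose that $c(\xi_v)=0$. By Proposition \ref{torsion}, after replacing $u$ by some $u_l$ we have $s_+^k(e_u)=0$. Applying the claim repeatedly, we find that $e_u$ lies in the image of
$$s_-^n=R_{-(nv-u),\,u}\colon W_{-n}\to W_0$$
for every $n\geq 1$. For large $n$ the class $nv-u$ lies in $\cP$ and exceeds $v$, so it lies in $\cW$. Since $t(nv-u)\to t(v)$, we conclude that $\theta\le t(v)$.
\end{proof}

\subsection{Rationality of the threshold}

\begin{lemma}\label{gap}
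Let $u<w$ in $\cP$, and let $d$ be the least denominator of a fraction in $[t(u),t(w)]$.
\begin{enumerate}
\item If $2d>N-\sigma$, then $R_{u,w}$ is injective on $V_u(\sigma+p(u))$.
\item If $2d>N+\sigma$, then $R_{-u,-w}$ maps $V_u(\sigma-p(u))$ onto $V_w(\sigma-p(w))$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is a finite increasing sequence of Farey neighbors from $t(u)$ to $t(w)$. By (G1) and (G3), we may therefore assume that $\det(u,w)=1$. Put $z=w-u$, and note that
\begin{equation}\label{min}
p(u)+p(w)-|p(z)|=2\min\{p(u),p(w)\}\ge2d.
\end{equation}

By (G2) for $(u,z)$, the kernel of $R_{u,w}$ is the image of $R_{z,-u}$, a map of degree $-p(w)$. So the kernel in (1) is a quotient of $V_z(\sigma+p(u)+p(w))$. If $2d>N-\sigma$, this group vanishes by \eqref{min} and (G4).

By (G2) for $(-z,w)$, the image of $R_{-u,-w}$ is the kernel of $R_{w,z}$, a map of degree $-p(u)$. So the cokernel in (2) embeds in $V_z(\sigma-p(u)-p(w))$. If $2d>N+\sigma$, this group vanishes for the same reason.
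\end{proof}

\begin{prop}\label{rational}
If $t_0<\theta<\infty$, then $\theta$ is rational with denominator at most $\frac12(N+|\sigma|)$.
\end{prop}

\begin{proof}
Suppose not. The fractions with denominator at most $\frac12(N+|\sigma|)$ form a closed discrete set. So there are $u,v,w\in\cP$ with
$$t(u)<t(v)<\theta<t(w)$$
such that $[t(u),t(w)]$ contains none of them. Both parts of Lemma \ref{gap} apply within this interval.

Since $w\in\cW$, \eqref{comp} gives $e_w=R_{-w,w}(x)$ for some $x\in V_w$. Passing to a homogeneous component, we may take $x\in V_w(\sigma-p(w))$. By Lemma \ref{gap}(2), $x=R_{-v,-w}(y)$ for some $y\in V_v(\sigma-p(v))$. Then
$$R_{u,w}\big(R_{-v,u}(y)\big)=R_{-v,w}(y)=R_{-w,w}(x)=e_w=R_{u,w}(e_u).$$
Both $R_{-v,u}(y)$ and $e_u$ lie in $V_u(\sigma+p(u))$, so they are equal by Lemma \ref{gap}(1). Thus $v\in\cW$, contradicting $t(v)<\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transverse}]
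By Propositions \ref{threshold} and \ref{rational}, the number $\max\{\theta,0\}$ has the required properties.
\end{proof}

\subsection{Knots realizing the Bennequin bound}
Assume now that $\sigma=N$. Then the hypothesis of Lemma \ref{gap}(1) always holds. By \eqref{comp}, for homogeneous $x\in V_w(\sigma-p(w))$ the equation $e_u=R_{-w,u}(x)$ holds for one $u\in\cP$ exactly when it holds for all. Hence, for any $u,w\in\cP$,
\begin{equation}\label{any}
w\in\cW\quad\Longleftrightarrow\quad e_u\in\im R_{-w,u}.
\end{equation}

\begin{prop}\label{endpoint}
If $\sigma=N$ and $v\in\cP$ satisfies $t(v)=\theta$, then $c(\xi_v)=0$.
\end{prop}

\begin{proof}
Choose $u$ as in Subsection \ref{stab}. For large $n$ we have $t(nv-u)>\theta$, so $nv-u\in\cW$. By \eqref{any}, $e_u=s_-^n(x_n)$ for some $x_n\in W_{-n}$ of degree $\sigma+p(u)-np(v)$. The element $s_+^n(x_n)$ lies in $V_u(\sigma+p(u)-2np(v))$, which is zero for large $n$. Therefore
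$$s_+^n(e_u)=s_-^ns_+^n(x_n)=0,$$
and Proposition \ref{torsion} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Since $c(\xi_\mu)\ne0$, Propositions \ref{threshold} and \ref{endpoint} give $\theta>0$. Proposition \ref{rational} then gives $\theta\ge1/(2g-1)$, and Proposition \ref{threshold} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The binding of an open book has $\sigma=N$. Let $\phi$ be the monodromy and $D$ the right-handed boundary twist. For $n\in\Z$, the structure $\xi_{\mu+n\lambda}$ is supported by the open book with monodromy $\phi D^{-n}$.

Fix $n$ large. By the chain relation, $\phi D^{n}$ is a product of right-handed Dehn twists, so $\xi_{\mu-n\lambda}$ is Stein fillable and has non-zero invariant \cite{OS}. On the other hand, $\phi D^{-n}$ is not right-veering, so $\xi_{\mu+n\lambda}$ is overtwisted \cite{HKM1} and has vanishing invariant.

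By Lemma \ref{adapted}, choose an adapted form with $t_0<-n$. Proposition \ref{threshold} gives $-n\le\theta\le n$. By Proposition \ref{rational}, $\theta$ is rational with denominator at most $N=2g-1$. By Propositions \ref{threshold} and \ref{endpoint}, for $q/p>t_0$ we have $c(\xi_{p/q})\ne0$ exactly when $q/p<\theta$. This property shows that $\theta$ is independent of the adapted form. Letting $t_0\to-\infty$ proves the theorem, with $\theta(K)=\theta$.
\end{proof}

\begin{remark}\label{formula}
For a binding, $e_\mu$ generates the extremal knot Floer group $V_\mu(2g)\cong\FF$ \cite{SV,VV}. Thus \eqref{any} says that $\theta(K)$ is the infimum of those $q/p$ for which the image of
$$R_{-(p\mu+q\lambda),\,\mu}\colon\HFK(-Y_{p/q},K_{p/q})\longrightarrow\HFK(-Y,K)$$
contains this group.
\end{remark}

\section{Open books with prescribed threshold}\label{sec:examples}

We now prove Theorem \ref{realize}. Write the given number as $b/a$ in lowest terms, with $1\le a\le2g-1$, and put $m=2g-1-a\geq0$. We build a fibered graph manifold with an explicit adapted form, and then perform one Legendrian surgery. A Legendrian curve of slope $a\mu+b\lambda$ will make the fillings above $b/a$ overtwisted. Taut foliations will show that fillings just below $b/a$ are symplectically fillable.

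\subsection{The construction}
Let $P$ be a pair of pants and $k$ a unit modulo $a$. Let $F_X\to P$ be the $a$-fold cyclic cover with monodromies $k,k,-2k$ around $\partial_0P,\partial_1P,\partial_2P$. Over these circles lie $1$, $1$ and $\gcd(a,2)$ boundary components of $F_X$. Let $X$ be the mapping torus of the generating deck transformation. It is a circle bundle over $P$, whose fiber $h$ meets $F_X$ in $a$ points.

Let $\lambda$ be the boundary component of $F_X$ over $\partial_0P$. The deck transformation rotates $\lambda$ by $k^{-1}/a$ of a turn, the inverse being taken modulo $a$. So we can choose $k$, and a class $\mu$ dual to $\lambda$, such that
$$h=a\mu+b\lambda$$
on the torus over $\partial_0P$.

Let $A$ be an annulus. Let $F_Z\to A$ be a double cover, branched at $m$ points and connected over $\partial_1A$. It is connected over $\partial_2A$ exactly when $m$ is even, that is, when $a$ is odd. Let $Z$ be the mapping torus of the covering involution. It is Seifert fibered over $A$ with $m$ singular fibers.

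For $i=1,2$, the surfaces $F_Z$ and $F_X$ have the same number of boundary circles over $\partial_iA$ and $\partial_iP$. We can therefore join the corresponding tori of $Z$ and $X$ by a neck $T_i\times I$, using linear identifications compatible with the orientations and with the fibrations $\vartheta$ over the circle. The result $M$ fibers over the circle. Its fiber is connected, has the single boundary component $\lambda$, and has Euler characteristic $-a-m=1-2g$.

Let $d\psi_i$ be the linear $1$-form on $T_i$ which vanishes on the Seifert fibers of $Z$ and has integral $1$ over $\partial F_Z\cap T_i$. Put $\tau_i=d\psi_i(h)/a$, so that $d\psi_i-\tau_i\,d\vartheta$ vanishes on $h$. After changing the identifications by Dehn twists along $\partial F_Z$, we may assume that
$$\tau_1>0,\qquad\tau_2>0.$$

Next we define a contact form $\alpha$. Choose $x_1<-1/\tau_1$ and $x_2>-x_1$. Give the $i$th neck a coordinate $x\in[x_i,x_*]$, increasing from $Z$ to $X$, and set
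$$\alpha=f_i(x)\,d\vartheta+x\,d\psi_i .$$
Here $f_i$ is a concave smoothing of $\min\{1,C-\tau_ix\}$. The constants $C$ and $x_*$ are so large that $f_i=1$ for $x\le x_2+1$ and $f_i=C-\tau_ix$ near $x_*$. Then $f_i-xf_i'\ge1$, and
$$\alpha\wedge d\alpha=(f_i-xf_i')\,d\vartheta\wedge dx\wedge d\psi_i>0.$$

Extend $\alpha$ as $d\vartheta+\beta_Z$ on $Z$ and as $C\,d\vartheta+\beta_X$ on $X$, where $\beta_Z$ and $\beta_X$ are deck-invariant primitives of area forms on $F_Z$ and $F_X$. Near the necks we require $\beta_Z=x\,d\psi_i$ and $\beta_X=x(d\psi_i-\tau_i\,d\vartheta)$. Near $\partial M$ we require $\beta_X=\frac xa\det(h,\cdot)$, for a collar coordinate $x\le x_0$ with $x_0>2x_*$. Such primitives exist because the total boundary integrals, $x_1+x_2$ and $x_0-2x_*$, are positive.

The form $\alpha$ is adapted. Near $\partial M$ it is given by \eqref{model} with
\begin{equation}\label{line}
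w(x)=\frac xa\,h-C\lambda,\qquad t(w(x))=\frac ba-\frac Cx .
\end{equation}
In particular $t_0<b/a$. The Reeb field is tangent to the Seifert fibers in $X$ and $Z$, and to the tori in the necks.

Finally, we choose the surgery curve. Take a spanning arc $\gamma_Z\subset A$ missing the branch points. Lift it to the fiber $\vartheta=0$, and extend the lift across the necks by segments $\{pt\}\times[x_i,x_*]$. Close it up by a lift of an embedded arc $\gamma_X\subset P$ from $\partial_1P$ to $\partial_2P$. This is possible because twisting $\gamma_X$ around $\partial_1P$ moves the endpoint of its lift by a generator of the deck group. We obtain a simple closed curve $\delta$ in a fiber, meeting $T_1$ once.

Take both arcs to be radial near their ends. By adding to $\beta_Z$ and $\beta_X$ differentials of invariant functions which are locally constant near the boundary, we make them vanish along the arcs. Then $\delta$ is Legendrian.

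Let $M'$ be the result of Legendrian surgery on $\delta$. This surgery composes the monodromy with a right-handed Dehn twist along $\delta$ \cite{Ga}. It can be performed by cutting along a thin annulus in the fiber and regluing, so that the Reeb field stays transverse to the fibers and the form changes only near $\delta$; see \cite{FH}. Thus $M'$ carries an adapted form. We let $K$ be the core of the $\mu$-filling of $M'$. It is a fibered knot of genus $g$, and Lemma \ref{adapted} identifies its structures $\xi_{p/q}$, for $q/p>t_0$, with the cuts $\xi_v$ of $M'$.

\subsection{Overtwistedness above $b/a$}

\begin{lemma}\label{above}
If $t(v)>b/a$, then $\xi_v$ is overtwisted.
\end{lemma}

\begin{proof}
On the torus $x=-1/\tau_1$ in the first neck we have $\alpha(h)=a(1+\tau_1x)=0$. So this torus is foliated by Legendrian curves in the class $h$.

Choose an arc in $P$ from $\partial_0P$ to $\partial_1P$ disjoint from $\gamma_X$. Its preimage in $X$, extended into the neck, is an annulus disjoint from $\delta$. The annulus joins $\partial M$ to one of these Legendrian curves, $L$. Pushing $\partial M$ along it gives a boundary-parallel torus $T'\subset M'$ containing $L$, along which the contact planes do not twist relative to $T'$.

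Suppose that $\xi_v$ is tight. Perturb $T'$, fixing $L$, to be convex. Its dividing curves are essential and miss $L$, so they have $t=b/a$. Farther out, in the layer attached to $M'$, there is a convex torus whose dividing curves have $t=t_1$ for some $t_1\in(t_0,b/a)$.

By \cite[Proposition 4.16]{Ho}, every intermediate slope is the dividing slope of a convex torus between these two. The intermediate slopes run from $b/a$ up through $\infty$ to $t_1$, so they include $t(v)$. A Legendrian divide on the corresponding torus bounds a meridian disk of the surgery torus and has $tb=0$. This contradicts tightness.
\end{proof}

\subsection{Non-vanishing below $b/a$}

\begin{lemma}\label{below}
If $v\in\cP$ and $\det(v,h)=1$, then the $v$-filling of $M'$ is a rational homology sphere and $c(\xi_v)\neq0$.
\end{lemma}

\begin{proof}
We first work with $M$, before the surgery on $\delta$. Since $t(v)<b/a$, we can continue the straight path \eqref{line} until it points along $v$, and then cut. Call the result $(Q,\alpha)$. Because $\det(v,h)=1$, the union $\widehat X$ of $X$ with the new solid torus is a circle bundle over an annulus. The Reeb field $R$ is tangent to its fibers.

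Take height functions on the base annuli of $Z$ and $\widehat X$, the first being monotone along $\gamma_Z$. Together with monotone functions of $x$ on the necks, they define a map $y\colon Q\to S^1$ which sends the four pieces to four consecutive arcs. Its critical points form the singular fibers of $Z$, and $dy(R)=0$. Let $\kappa\ge0$ be a function on $S^1$, supported in the interior of $y(Z)$ and positive at the critical values. The form
$$\eta=dy+\kappa(y)\,d\vartheta$$
is nowhere zero and satisfies $\eta\wedge d\eta=0$. It defines a smooth foliation, and $\eta(R)\ge0$.

This foliation is taut. Indeed, where $\kappa(y)>0$ the Seifert fibers are closed transversals. The remaining leaves are level tori of $y$. They all meet a transverse loop which follows $\delta$ across $Z$ and has $dy>0$ throughout.

By Sullivan's theorem \cite{Su}, there is a closed $2$-form $\omega$ positive on the leaves. The inequality $\eta(R)\ge0$ says that $d\alpha$ is non-negative on the leaves. Hence, for small $\varepsilon>0$, the closed form $\Omega=d\alpha+\varepsilon\omega$ is positive on both $\ker\alpha$ and $\ker\eta$.

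We now argue as in Eliashberg--Thurston \cite{ET}. The plane field $\ker\eta$ is $C^0$-close to a negative contact structure $\xi_-$, on which $\Omega$ is still positive. For small $\varepsilon'>0$, the form $\Omega+\varepsilon' d(s\alpha)$ makes $[-1,1]\times Q$ a weak filling of $(Q,\ker\alpha)\sqcup(-Q,\xi_-)$. Capping off the second component \cite{El} shows that $\ker\alpha$ is weakly fillable. Legendrian surgery preserves weak fillability \cite{EH}, so $\xi_v$ is weakly fillable.

Next we compute the first Betti number. The group $H^1(Z;\R)$ is spanned by $d\vartheta$ and a class $d\psi$ pulled back from $A$, which restricts to $d\psi_1$ on $T_1$ and to $-d\psi_2$ on $T_2$. A class on $M$ takes equal values on the copies of $h$ in $T_1$ and $T_2$, since they are homologous in $X$. The class $d\psi$ takes the different values $a\tau_1$ and $-a\tau_2$. So, after subtracting a multiple of $d\vartheta$, any class on $M$ vanishes on $Z$. It then vanishes on $X$, whose first homology is carried by $T_1\cup T_2$, and is therefore a multiple of the class dual to $T_1$.

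Since $d\vartheta(v)\ne0$, it follows that $b_1(Q)=1$. The curve $\delta$ meets $T_1$ once, so it generates $H_1(Q;\R)$. Surgery on $\delta$ therefore yields a rational homology sphere.

A weakly fillable contact structure on a rational homology sphere is strongly fillable \cite{OO}, and strongly fillable structures have non-zero invariant \cite{Gh}. Thus $c(\xi_v)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Lemma \ref{above} gives the overtwistedness statement and the inequality $\theta(K)\le b/a$. The classes $v$ in Lemma \ref{below} have $t(v)$ arbitrarily close to $b/a$, so $\theta(K)\ge b/a$. All fillings of $M'$ with $p>0$ have the same first Betti number, so $K$ lies in a rational homology sphere.
\end{proof}

\subsection{Tightness has no threshold}

\begin{proof}[Proof of Proposition \ref{tight}]
The left-handed trefoil supports an overtwisted contact structure, and positive cabling does not change the supported structure \cite{BEV}. So $\xi_{1/0}$ is overtwisted.

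The exterior $M$ of $K$ consists of the trefoil exterior and a cable space, joined by a neck $T^2\times I$. Both pieces have Seifert fibrations transverse to the pages, and the Seifert fiber on $\partial M$ is $h=2\mu+\lambda$. Accordingly, the monodromy has an area-preserving representative which is periodic on the two pieces and a shear on the annuli between them. The area form gives a closed $2$-form $\Omega$ on $M$, positive on the pages. Its kernel is tangent to the Seifert fibers in the two pieces and linear on the tori of the neck.

Since $H^2(M;\R)=0$, we can write $\Omega=d\beta$, with $\beta$ invariant under translations of the torus near $\partial M$. For large $C$ the form $\beta+C\,d\vartheta$ is adapted, with $t_0$ as negative as we wish. Near $\partial M$, the path $w$ moves in the direction $h$.

Let $v=p\mu+q\lambda$ with $\det(v,h)=p-2q\ge2$. Continue $w$ along a straight line until it points along $v$, and cut. The cable space becomes a Seifert fibered space over the disk, with singular fibers of orders $2$ and $p-2q$. Hence the tori of the neck are incompressible in $Y_{p/q}$. Every closed Reeb orbit covers a Seifert fiber of one of the two pieces, or an essential curve on one of these tori. So no closed orbit is contractible, and $\xi_{p/q}$ is tight by Hofer's theorem \cite{Hof}.

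The condition $p-2q\geq2$ holds for $q/p=-1$ and $q/p=1/4$, which lie on either side of $0$. This proves the last assertion.
\end{proof}

\end{document}
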